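\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tl}{\widetilde{\ell}}

\title[Travelling waves for coupled Gross--Pitaevskii equations]
{Travelling waves for coupled Gross--Pitaevskii equations\\ in the whole subsonic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
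We construct nonconstant finite energy solutions $u:\R^N\to\C^m$ of
$$-\Delta u+icM\de_xu+\nabla V(u)=0,$$
that is, travelling waves of prescribed speed $c$ for Schr\"odinger systems with a nonzero background. For a miscible mixture of two Bose--Einstein condensates, with arbitrary masses, densities and couplings, a wave exists in every dimension $N\ge2$ and at every speed below the lower sound speed. If $N\ge3$, the result holds for any number of components and for general potentials with a nondegenerate vacuum. For planar mixtures of three or more components it holds outside an at most countable set of speeds.
\end{abstract}

\maketitle

\section{Introduction}

We study the elliptic system
\begin{equation}\label{eq}
-\Delta u+icM\de_xu+\nabla V(u)=0\qquad\text{in }\R^N,
\end{equation}
where $N\ge2$, $(x,y)\in\R\times\R^{N-1}$, $u$ takes values in $\C^m\simeq\R^{2m}$, $c>0$, $M=\operatorname{diag}(\mu_1,\dots,\mu_m)$ with $\mu_j>0$, and $V:\C^m\to\R$. Its solutions are the profiles of the travelling waves $\Psi=u(x-ct,y)$ of
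$$iM\de_t\Psi+\Delta\Psi=\nabla V(\Psi).$$
A solution has \emph{finite energy} if $\nabla u\in L^2(\R^N)$ and $V(u)\in L^1(\R^N)$.

For $m=1$, $M=1$ and $V(u)=\frac14(|u|^2-1)^2$ this is the Gross--Pitaevskii equation. Jones, Putterman and Roberts \cite{JR,JPR} predicted that it has a nonconstant finite energy wave at each speed below the sound speed $\sqrt2$. There is none above that speed \cite{Gr}. Waves of small speed or of prescribed momentum were constructed in \cite{BS,BGS,CM}. The whole subsonic range was covered by Mari\c{s} \cite{Ma} for $N\ge3$ and general scalar nonlinearities; see also \cite{BBM}. In the plane, Bellazzini and Ruiz \cite{BR} reached almost every speed, and Gui, Lai, Qin and Wei \cite{GLQW} recently reached all of them. A corresponding result for the easy-plane Landau--Lifshitz equation is due to Juneman, Li and Wei \cite{JLW}.

A miscible mixture of $m$ condensates is described, after a rescaling of the components, by
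\begin{equation}\label{mix}
V(u)=\frac14\,G\eta\cdot\eta,\qquad \eta_j:=|u_j|^2-p_j^2,
\end{equation}
where $p_j>0$ and $G=(g_{jk})$ is real, symmetric and positive definite. Then \eqref{eq} becomes
$$-\Delta u_j+ic\mu_j\de_xu_j+\sum_{k=1}^mg_{jk}(|u_k|^2-p_k^2)\,u_j=0,\qquad j=1,\dots,m.$$
If neither the masses $\mu_j$ nor the chemical potentials $\sum_kg_{jk}p_k^2$ depend on $j$, one can take proportional components and return to the scalar equation. In general there is no such reduction. For two components with different chemical potentials, Berloff \cite{B1,B2} computed families of waves in dimensions three and two, with speeds up to the lower sound speed. As far as we know, existence throughout the subsonic range has not been proved for coupled systems in any dimension $N\ge2$, apart from the cases that reduce to one equation. The purpose of this paper is to prove it.

The potential is subject to the following conditions, in which $\la z,w\ra=\operatorname{Re}\sum_jz_j\overline{w_j}$:
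\begin{itemize}
\item[$(H_1)$] $V$ is smooth and invariant under a closed group $\cG\subset U(m)$ that commutes with $M$ and contains the multiplications by $e^{i\theta}$, $\theta\in\R$;
\item[$(H_2)$] there is $p\ne0$ such that $V(p)=0$, $\nabla V(p)=0$, $H:=D^2V(p)\ge0$, and $\ker H$ is the tangent space at $p$ of the orbit $\cG p$;
\item[$(H_3)$] $\la\nabla V(z),z\ra/|z|^2\to+\infty$ as $|z|\to\infty$.
\end{itemize}
The role of the sound speed is played by the \emph{Landau speed}
$$c_*:=\sup\big\{c\ge0:\ q_c\ge0\text{ on }C_0^\infty(\R,\C^m)\big\}<\infty,$$
where
$$q_c(\vp):=\frac12\int_\R\big(|\vp'|^2+c\la iM\vp',\vp\ra+\la H\vp,\vp\ra\big)\,dx.$$
The potential \eqref{mix} satisfies $(H_1)$--$(H_3)$ with $\cG=U(1)^m$ and $p=(p_1,\dots,p_m)$. Minimizing $q_c$ over $\operatorname{Im}\vp$ shows that in this case $c_*$ is the lowest sound speed:
\begin{equation}\label{sound}
c_*^2=2\lambda_{\min}\big(M^{-1}DGDM^{-1}\big),\qquad D=\operatorname{diag}(p_1,\dots,p_m).
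\end{equation}

Writing $u=p+v$, equation \eqref{eq} is formally the Euler--Lagrange equation of the action
$$S(v)=\int_{\R^N}\Big(\frac12|\nabla v|^2+\frac c2\la iM\de_xv,v\ra+V(p+v)\Big)\,dx\,dy.$$
The \emph{Morse index} of a solution is the supremum of the dimensions of the real subspaces of $C_0^\infty$ on which the second variation is negative definite. The middle term of $S$ need not be integrable for maps of finite energy, while on $H^1$ the quadratic part of $S$ is degenerate. More seriously, a bound on the action does not directly bound the energy. In \cite{GLQW} the planar energy bound rests on a classification of all bounded stable solutions of the one-dimensional equation, which can be integrated by quadratures. That tool is not available for $m\ge2$.

Our main theorem concerns the plane.

\begin{Th}\label{Th1}
Let $N=2$ and let $V$ be given by \eqref{mix}. There is an at most countable set $\Sigma$ such that, for every $c\in(0,c_*)\setminus\Sigma$, system \eqref{eq} has a smooth nonconstant finite energy solution of Morse index at most one. The set $\Sigma$ is empty if $m\le2$ and, more generally, if
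\begin{equation}\label{signs}
\text{there are }s_1,\dots,s_m\in\{-1,1\}\text{ such that }s_js_kg_{jk}\le0\text{ for all }j\ne k.
\end{equation}
\end{Th}

We do not know whether exceptional speeds really occur when \eqref{signs} fails.

The proof keeps $c$ fixed and replaces $S$ by the monotone family
$$S_\eps(v):=S(v)+\frac\eps2\|v\|_2^2,\qquad v\in H^1(\R^N,\C^m).$$
A dilation in $y$ and Struwe's monotonicity argument \cite{St}, applied to $\eps$, give critical points with $\|\nabla_yv\|_2$ bounded and $\eps\|v\|_2^2\to0$. Dilations were used to bound Palais--Smale sequences in \cite{Je,HIT}. In \cite{DMP} they are combined with a monotone approximation of a functional that is not finite on its natural space. As in \cite{BR}, we also keep a Morse index bound of the type found in \cite{FG}.

Following \cite{GLQW}, we then regard each horizontal slice of a solution as an approximate solution of an ordinary differential equation. The new point is that no classification is needed. On most slices the first integrals are close to their values at infinity, and this bounds the energy of the slice by its winding numbers. A logarithmic estimate controls the remaining slices, and also the winding numbers. Consequently the energy can diverge only along a long wall made of stable one-dimensional solitons whose total action takes one of countably many explicit values. The maximum principle excludes such walls under \eqref{signs}. In general, analyticity excludes them at all but countably many speeds.

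In higher dimensions the structure \eqref{mix} is not needed.

\begin{Th}\label{Th2}
Let $N\ge3$ and assume $(H_1)$--$(H_3)$. For every $c\in(0,c_*)$, system \eqref{eq} has a smooth nonconstant finite energy solution, of Morse index at most one, that tends to $p$ at infinity.
\end{Th}

This is a version of the theorem of Mari\c{s} for systems. The group may be nonabelian, the particle numbers of the single components need not be conserved, and $V$ may change sign. Thus coherently coupled mixtures and spinor condensates are included, whenever their vacuum satisfies $(H_2)$ and $c_*>0$.

Together, the two theorems settle the existence question for binary mixtures.

\begin{Cor}\label{Cor}
Let $m=2$, $N\ge2$, and let $V$ be given by \eqref{mix}. For every $c\in(0,c_*)$, system \eqref{eq} has a smooth nonconstant finite energy solution. If $g_{12}\ne0$, then both $|u_1|$ and $|u_2|$ are nonconstant.
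\end{Cor}

The threshold $c_*$ cannot be raised in general, as two identical uncoupled components show, by \cite{Gr}.

As for notation, $\|\cdot\|_s$ is the $L^s$ norm, $|\Omega|$ is Lebesgue measure, and $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. All function spaces are regarded as real. We set $K=cM/2$, $\kappa_j=c\mu_j/2$ and $d(v)=\operatorname{dist}(p+v,\cG p)$. The positive constants $C$ and $\sigma$ may change from line to line, but never depend on $\eps$ or on the index of a sequence.

\section{Functional setting and energy estimates}

From now on $(H_1)$--$(H_3)$ hold and $c\in(0,c_*)$ is fixed. Since $q_c$ is affine in $c$,
\begin{equation}\label{qc}
q_c\ge(1-c/c_*)\,q_0.
\end{equation}
We shall use the following lemma of Lieb and Lions \cite{Lieb,Lions}.
\begin{itemize}
\item[(L)] If a bounded sequence in $H^1(\R^N)$ does not tend to $0$ in $L^s$ for some $s\in(2,2^*)$, then a subsequence, suitably translated, has a nonzero weak limit.
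\end{itemize}

We first truncate $V$. Let $\kappa=\max_j\kappa_j$ and choose $R_0\ge|p|$ such that
\begin{equation}\label{out}
\la\nabla V(z),z\ra>\kappa^2|z|^2\qquad\text{for }|z|\ge R_0.
\end{equation}
Let $\chi$ be a smooth radial nonincreasing cut-off that equals $1$ for $|z|\le R_0+1$. We replace $V$ by $\chi V+(1-\chi)\Lambda|z|^2$, where $\Lambda>\kappa^2$ is so large that $\Lambda|z|^2\ge V(z)$ on the support of $\nabla\chi$. This preserves $(H_1)$, $(H_2)$ and \eqref{out}, and now all derivatives of $V$ of order at least two are bounded. All solutions below satisfy $|u|\le R_0$, so they do not see the truncation.

Fix $\alpha\in(0,1]$ with $2+\alpha<2^*$. Since $D^2V$ is bounded and $\alpha$-H\"older, $S_\eps$ is of class $C^2$ on $H^1(\R^N,\C^m)$, and $S_\eps''$ is bounded and uniformly continuous. We write $S=A+B$, where
$$A(v)=\frac12\|\nabla_yv\|_2^2,\qquad B(v)=\int_{\R^N}\ell(v,\de_xv),\qquad
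\ell(v,v')=\frac12|v'|^2+\la iKv',v\ra+V(p+v).$$
If $v$ is a critical point of $S_\eps$, then $u=p+v$ solves
\begin{equation}\label{eqeps}
-\Delta u+2iK\de_xu+\nabla V(u)+\eps v=0.
\end{equation}

\begin{Lem}\label{reg}
Let $0<\eps\le1$ and let $v$ be a critical point of $S_\eps$. Then $|u|\le R_0$, and for every $k$ we have $v\in H^k(\R^N)$ and $\|\nabla^ku\|_\infty\le C_k$. Moreover $\|\nabla\nabla_yv\|_2\le C\|\nabla_yv\|_2$, and
\begin{gather}
(N-3)A(v)+(N-1)\Big(B(v)+\frac\eps2\|v\|_2^2\Big)=0,\label{P1}\\
\int_{\R^N}\Big(\frac12|\de_xu|^2-V(u)\Big)=A(v)+\frac\eps2\|v\|_2^2.\label{P2}
\end{gather}
\end{Lem}

\begin{proof}
Since $|\nabla V(p+v)|\le C|v|$, the usual bootstrap gives $v\in L^\infty\cap H^k$ for all $k$. In particular $v\to0$ at infinity. Where $|u|>R_0$, \eqref{out} yields
$$\tfrac12\Delta|u|^2=|\nabla u|^2+2\la iK\de_xu,u\ra+\la\nabla V(u),u\ra+\eps\la u-p,u\ra>0.$$
Hence $|u|\le R_0$, and interior estimates bound all derivatives uniformly. To estimate $\nabla\nabla_yv$, differentiate \eqref{eqeps} in $y$ and test with $\nabla_yv$. Finally, \eqref{P1} and \eqref{P2} are the Pohozaev identities for the dilations in $y$ and in $x$. They follow on testing \eqref{eqeps} with $y\cdot\nabla_yv$ and $x\de_xv$, multiplied by expanding cut-offs; the errors vanish because $v\in H^1$.
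\end{proof}

We call $\{v_n\}$ an \emph{approximating sequence} if $v_n$ is a nonzero critical point of $S_{\eps_n}$ of Morse index at most one, $\eps_n\in(0,1]$ tends to $0$, and
\begin{equation}\label{approx}
\sup_nA(v_n)<\infty,\qquad \eps_n\|v_n\|_2^2\to0.
\end{equation}
Such a sequence is constructed in Section \ref{se3}. In this section we bound its energy and show that it does not vanish. We begin with the behaviour of the action near the vacuum.

\begin{Lem}\label{local}
There are $\delta,\sigma>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $v\in H^1(\R,\C^m)$,
$$\int_\R\ell(v,v')\ge\sigma\int_\R\big(|v'|^2+d(v)^2\big)-C\int_{\{|v|>\delta\}}|v|^2.$$
\item[(ii)] Every nonzero critical point of $S_\eps$, $0<\eps\le1$, satisfies $\|v\|_\infty>\delta$.
\item[(iii)] If $-v''+2iKv'+\nabla V(p+v)=0$ on $\R$, $\|v\|_\infty\le\delta$ and $v',d(v)\in L^2(\R)$, then $v$ is constant.
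\end{itemize}
\end{Lem}

\begin{proof}
\textbf{Step 1:} \emph{the skew form $\la iK\cdot,\cdot\ra$ vanishes on the tangent spaces of $\cG p$.}
Let $\vp\in C_0^\infty(\R,\ker H)$. Letting $\lambda\to0^\pm$ in $q_c(\vp(\lambda\,\cdot))\ge0$, we get $\int\la iK\vp',\vp\ra=0$. Taking for $\vp$ a plane loop of nonzero area, we see that the form vanishes on $\ker H$. The claim follows because $\cG$ preserves the form.

\textbf{Step 2:} \emph{adapted coordinates.}
Write $z=a+b$ with $a\in\ker H$ and $b\in(\ker H)^\perp$. Near $p$ the orbit is a graph $\{p+a+\psi(a)\}$, where $\psi$ takes values in $(\ker H)^\perp$, $\psi(0)=0$ and $D\psi(0)=0$. Cutting $\psi$ off outside a small neighbourhood of $0$, we may assume that it is defined everywhere and that $\|D\psi\|_\infty$ is as small as we wish. Then $P(z):=z+\psi(a)$ is a diffeomorphism of $\C^m$. For small $v=P(z)=P(a)+b$, the quantities $d(v)$ and $|b|$ are comparable. Along a curve $z(x)$ we have
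$$\la iKv',v\ra=\la iKP(a)',P(a)\ra+\la iK(2P(a)'+b'),b\ra+\la iKb,P(a)\ra'.$$
By Step 1 and the Poincar\'e lemma, the first term on the right is the derivative of a function of $a$, as long as $a$ is small. Moreover $V$ and $\nabla V$ vanish on the orbit. Hence, for small $z$,
\begin{equation}\label{normal}
\ell(v,v')=\ell_0[z',b]+\mathcal R(z)[z',b]+h(z)',
\end{equation}
where
$$\ell_0[z',b]=\tfrac12|z'|^2+\la iK(2a'+b'),b\ra+\tfrac12\la Hb,b\ra.$$
Here $\mathcal R(z)$ is a quadratic form in $(z',b)$ that depends smoothly on $z$, $\mathcal R(0)=0$, and $h\in C_0^\infty(\C^m)$ satisfies $\nabla h(0)=0$. If $z\in C_0^\infty$, then $\int\ell_0=q_c(z)$. So \eqref{qc} gives $\sigma_0>0$ with
\begin{equation}\label{l0}
\int_\R\ell_0[z',b]\ge2\sigma_0\int_\R\big(|z'|^2+|b|^2\big).
\end{equation}
Derivatives of test functions are dense in $L^2(\R)$, so \eqref{l0} holds whenever $z',b\in L^2(\R)$.

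\textbf{Step 3:} \emph{conclusion.}
Take first $\|D\psi\|_\infty$ small and then $\delta$ small. Where $|v|\le\delta$, \eqref{normal} gives
$$\ell-\ell_0-h(z)'\ge-\sigma_0(|z'|^2+|b|^2).$$
Where $|v|>\delta$, we estimate directly:
$$\ell-\ell_0-h(z)'\ge-\|D\psi\|_\infty|z'|^2-C|z||z'|-C|z|^2\ge-\sigma_0|z'|^2-C|v|^2.$$
Integrating, and using \eqref{l0} and $d(v)\le|v|$, we obtain (i).

Let $v=P(z)$ be a critical point of $S_\eps$ with $\|v\|_\infty\le\delta$. By \eqref{normal}, \eqref{l0} and $\la P(z),DP(z)z\ra\ge0$,
$$0=\frac{d}{dt}\Big|_{t=1}S_\eps(P(tz))\ge\big(\min\{4\sigma_0,1\}-C\delta\big)\int_{\R^N}\big(|\nabla z|^2+|b|^2\big).$$
For small $\delta$ this forces $v=0$, which proves (ii).

In case (iii), $z$ solves the Euler--Lagrange equation of $\ell_0+\mathcal R$. We test it with $\zeta(x/R)z$, where $\zeta\in C_0^\infty(\R)$ equals $1$ near $0$. The terms containing $\zeta'$ are $O(R^{-1/2})$, because $z$ is bounded and $z',b\in L^2$. Letting $R\to\infty$ gives $0\ge(4\sigma_0-C\delta)\int(|z'|^2+|b|^2)$, so $z$ is constant.
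\end{proof}

The energy bound for $N\ge3$ follows. As in \cite{Ma}, dimension three is critical for the transverse dilation.

\begin{Prop}\label{high}
If $N\ge3$ and $\{v_n\}$ is an approximating sequence, then the numbers
$X_n:=\int_{\R^N}\big(|\de_xv_n|^2+d(v_n)^2\big)$ are bounded.
\end{Prop}

\begin{proof}
By \eqref{P1}, $B(v_n)\le0$. Lemma \ref{local}(i) and the $L^\infty$ bound give
\begin{equation}\label{Xn}
X_n\le C\,|\{|v_n|>\delta\}|.
\end{equation}
The Sobolev inequality $\|v\|_{2^*}\le C\|\de_xv\|_2^{1/N}\|\nabla_yv\|_2^{(N-1)/N}$ and \eqref{approx} then yield $X_n\le CX_n^{1/(N-2)}$. This settles the case $N\ge4$.

Let $N=3$ and suppose that $X_n\to\infty$ along a subsequence. The maps $w_n(x,y)=v_n(x,\sqrt{X_n}\,y)$ satisfy
$$A(w_n)=A(v_n),\qquad\int_{\R^3}\big(|\de_xw_n|^2+d(w_n)^2\big)=1,\qquad|\{|w_n|>\delta\}|\ge1/C,$$
the last by \eqref{Xn}. Thus $w_n$ is bounded in $L^6$, and (L) applies to $(|w_n|-\delta/2)_+$. After translations, a subsequence of $w_n$ converges a.e.\ to some $w\ne0$, with $w\in L^6\cap L^\infty$, $\nabla w,d(w)\in L^2$ and $|\de_xw|\le C$. In the equation of $w_n$, the term $\Delta_yw_n$ has coefficient $1/X_n$. Hence
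$$-\de_x^2w+2iK\de_xw+\nabla V(p+w)=0.$$
By Lemma \ref{local}(iii), for a.e.\ $y$ either $w(\cdot,y)=0$ or $\|w(\cdot,y)\|_\infty>\delta$. Therefore the function
$$y\mapsto\int_\R\big(|w(x,y)|-\delta/2\big)_+^2\,dx$$
vanishes in the first case and is bounded below by a positive constant in the second. It belongs to $W^{1,1}(\R^2)$, so this gap in its values forces it to vanish identically. Thus $w=0$, a contradiction.
\end{proof}

For the rest of the section, $N=2$, $V$ is given by \eqref{mix} on $\{|z|\le R_0+1\}$, and $\{v_n\}$ is an approximating sequence. We put $u_n=p+v_n$ and often drop the index $n$. By \eqref{sound},
\begin{equation}\label{sub}
G\eta\cdot\eta>2\sum_j\kappa_j^2\eta_j^2/p_j^2\qquad\text{for all }\eta\in\R^m\setminus\{0\}.
\end{equation}
Equivalently, the quadratic form
$$Q(\xi,\eta):=\sum_j\Big(\frac12p_j^2\xi_j^2-\kappa_j\eta_j\xi_j\Big)+\frac14G\eta\cdot\eta$$
is positive definite on $\R^m\times\R^m$.

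To a slice $U=u(\cdot,y)$ we attach the following functions of $x$:
\begin{gather*}
e=|U'|^2+|\eta|^2,\qquad J_j=\la U_j',iU_j\ra-\kappa_j\eta_j,\qquad T=\tfrac12|U'|^2-V(U),\\
f=U''-2iKU'-\nabla V(U)=\eps v-\de_y^2u.
\end{gather*}
The quantities $J_j$ and $T$ are first integrals of the equation $f=0$, since
\begin{equation}\label{first}
J_j'=\la f_j,iU_j\ra,\qquad T'=\la f,U'\ra.
\end{equation}
Where no component vanishes, we write $U_j=\rho_je^{i\theta_j}$. Then
\begin{equation}\label{rho}
\rho_j''=\rho_j\big((G\eta)_j+\theta_j'^2-2\kappa_j\theta_j'\big)+\la f_j,e^{i\theta_j}\ra.
\end{equation}
We also set
$$\tl:=\frac12|U'|^2+V(U)-\sum_j\kappa_j\eta_j\theta_j',\qquad
W_c(\rho):=\frac14G\eta\cdot\eta-\sum_j\frac{\kappa_j^2\eta_j^2}{2\rho_j^2}.$$
Since $J_j=\rho_j^2\theta_j'-\kappa_j\eta_j$, we have the two identities
\begin{equation}\label{two}
\tl=|\rho'|^2+\theta'\cdot J-T=\frac12|\rho'|^2+W_c(\rho)+\sum_j\frac{J_j^2}{2\rho_j^2}.
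\end{equation}
For small $\eta$ we have $(\rho_j-p_j)\rho_j=\eta_j/2+O(|\eta|^2)$. The definition of $\tl$ and \eqref{rho} then give
\begin{align*}
\tl&=\tfrac12|\rho'|^2+Q(\theta',\eta)+O(|\eta|e),\\
T+\big((\rho-p)\cdot\rho'\big)'&=\tfrac32|\rho'|^2+Q(\theta',\eta)+O(|\eta|e)+O(|\eta||f|).
\end{align*}
So there are $\eta_0\in(0,\min_jp_j^2)$ and $\sigma\in(0,1)$ such that
\begin{equation}\label{small}
\tl\ge\sigma e\quad\text{and}\quad T+\big((\rho-p)\cdot\rho'\big)'\ge\sigma e-C|f|^2
\qquad\text{where }|\eta|\le\eta_0.
\end{equation}

We measure the size of a slice, and its residual, by
$$E(y):=1+\int_\R e\,dx,\qquad
r(y):=\int_\R\big(|f|^2+|\de_yu|^2+|\de_x\de_yu|^2+\eps|v|^2\big)\,dx.$$
These functions are continuous, and $E\to1$, $r\to0$ as $|y|\to\infty$. Lemma \ref{reg}, \eqref{approx} and the Cauchy--Schwarz inequality give
\begin{equation}\label{rE}
\int_\R r\,dy\le C,\qquad|E'|\le C\sqrt{Er}.
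\end{equation}
Since $|J|+|T|\le C\sqrt e$, \eqref{first} and the inequality $\|h\|_\infty^2\le2\|h\|_2\|h'\|_2$ yield
\begin{equation}\label{JT}
\|J\|_\infty+\|T\|_\infty\le C\big(E(y)r(y)\big)^{1/4}.
\end{equation}
If $u_j(\cdot,y)$ has no zero, it is a loop in $\C\setminus\{0\}$ based at $p_j$. We denote its winding number by $\omega_j(y)$, and we put
$$L(\omega):=\pi\sum_j\mu_jp_j^2\omega_j,\qquad\omega\in\Z^m.$$

\begin{Lem}\label{good}
There are $\tau,\rho_*>0$, independent of $n$, such that if $E(y)r(y)\le\tau$, then $|u_j(\cdot,y)|\ge\rho_*$ for all $j$, and
\begin{equation}\label{goodest}
\int_\R e\,dx\le C\int_\R\tl\,dx,\qquad\Big|\int_\R\tl\,dx-cL(\omega(y))\Big|\le r(y).
\end{equation}
\end{Lem}

\begin{proof}
The definition of $J_j$ gives $\kappa_jp_j^2\le|J_j|+C|U_j|$. By \eqref{JT}, the lower bound holds with a fixed $\rho_*$ for all small $\tau$. In particular $|\theta'|\le C$.

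Next we use the Hamiltonian identity (cf.\ \cite{Gui})
$$\int_\R\Big(\ell(v,\de_xv)+\frac\eps2|v|^2\Big)dx=\frac12\int_\R|\de_yu|^2\,dx.$$
It holds because both sides vanish at $y=\pm\infty$ and, by \eqref{eqeps}, have the same derivative in $y$. It implies $|\int\ell\,dx|\le r(y)$. Since
\begin{equation}\label{null}
\ell=\tl-\sum_j\kappa_jp_j^2\theta_j'-\la iKv,p\ra',
\end{equation}
the second estimate in \eqref{goodest} follows.

We claim that there is $c_1>0$ such that, for all small $\tau$,
\begin{equation}\label{claim}
\int_{x-1}^{x+1}|\rho'|^2\ge c_1\qquad\text{for every }x\in\Omega:=\{|\eta|>\eta_0\}.
\end{equation}
Otherwise, the uniform bounds of Lemma \ref{reg} and \eqref{JT} produce a $C^2$ limit on $[-1,1]$ for which $f$, $J$ and $T$ vanish, $\rho$ is constant with positive entries, and $\eta\ne0$. Put $t_j=\eta_j/\rho_j^2<1$, so that $\theta_j'=\kappa_jt_j$. Equation \eqref{rho} and $T=0$ read
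$$(G\eta)_j=\kappa_j^2(2t_j-t_j^2),\qquad G\eta\cdot\eta=2\sum_j\kappa_j^2\eta_jt_j.$$
Hence $\sum_j\kappa_j^2\eta_jt_j^2=0$. Since $\eta_jt_j\ge0$ and $(1-t_j)^{-1}\ge1+t_j$, we find
$$2\sum_j\frac{\kappa_j^2\eta_j^2}{p_j^2}=2\sum_j\frac{\kappa_j^2\eta_jt_j}{1-t_j}
\ge2\sum_j\kappa_j^2\eta_jt_j(1+t_j)=G\eta\cdot\eta.$$
This contradicts \eqref{sub} and proves the claim.

Integrating \eqref{claim} over $\Omega$ gives $\int_\R|\rho'|^2\ge c_1|\Omega|/2$. On $\Omega$ we have $\tl\ge|\rho'|^2-C\tau^{1/4}$, by \eqref{two} and \eqref{JT}. Outside $\Omega$ we have $\tl\ge\frac\sigma2(e+|\rho'|^2)$, by \eqref{small}. Therefore
$$\int_\R\tl\ge\frac\sigma2\int_{\R\setminus\Omega}e+\Big(\frac{\sigma c_1}4-C\tau^{1/4}\Big)|\Omega|.$$
As $e\le C$, the first estimate in \eqref{goodest} holds for small $\tau$.
\end{proof}

We fix this $\tau$. We call $y$ \emph{good} if $E(y)r(y)\le\tau$, and \emph{bad} otherwise.

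\begin{Lem}\label{bad}
The set of bad points has measure at most $C$. Moreover $|\omega(y)|\le C$ for every good $y$, and $E(y)\le C$ for every $y\in\R$.
\end{Lem}

\begin{proof}
The bad set is open and bounded. Let $I=(y_1,y_2)$ be one of its components, and let $R_I=\int_Ir>0$. By \eqref{rE}, $|(\sqrt E)'|\le C\sqrt r$, and so
\begin{equation}\label{growth}
E(y)\le C\big(E(y_1)+(y-y_1)R_I\big)\qquad\text{for }y\in I.
\end{equation}
Since $r>\tau/E$ on $I$, integration gives
$$R_I\ge\frac{\tau}{CR_I}\log\Big(1+\frac{|I|R_I}{E(y_1)}\Big).$$
As $R_I\le C$, it follows that $|I|R_I/E(y_1)\le\exp(CR_I^2)-1\le CR_I^2$. The point $y_1$ is good, so \eqref{goodest} yields
\begin{equation}\label{length}
|I|\le CE(y_1)R_I\le C\big(1+|\omega(y_1)|\big)R_I.
\end{equation}

Let $\phi_j$ be a continuous argument of $u_j(\cdot,y_2)/u_j(\cdot,y_1)$. Its limits at $\pm\infty$ belong to $2\pi\Z$. Both endpoints of $I$ are good, so $|\phi_j'|\le C$ and $1-\cos\phi_j\le C|u(\cdot,y_2)-u(\cdot,y_1)|^2$. Hence
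$$2\pi|\omega_j(y_2)-\omega_j(y_1)|=\Big|\int_\R\phi_j'(1-\cos\phi_j)\,dx\Big|
\le C\|u(\cdot,y_2)-u(\cdot,y_1)\|_2^2\le C|I|R_I.$$
Together with \eqref{length}, this gives
\begin{equation}\label{step}
1+|\omega(y_2)|\le\big(1+|\omega(y_1)|\big)\big(1+CR_I^2\big).
\end{equation}
The points $y$ for which some $u_j(\cdot,y)$ has a zero form a compact subset of the bad set. This compact set meets only finitely many components. Outside it $\omega$ is locally constant, and $\omega=0$ for large $|y|$. Applying \eqref{step} to these components one after another, we get
$$1+|\omega(y)|\le\exp\Big(C\sum_IR_I^2\Big)\le C$$
at every good $y$, because $\sum_IR_I\le C$. Now \eqref{length} gives $\sum_I|I|\le C$. The bound on $E$ follows from \eqref{goodest} and \eqref{growth}.
\end{proof}

It remains to control the measure of the set of slices with nonzero winding. Consider the one-dimensional action
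$$I_c(\rho):=\int_\R\Big(\frac12|\rho'|^2+W_c(\rho)\Big)dx$$
on the open set $\cO:=\{\rho\in p+H^1(\R,\R^m):\rho_j>0\text{ for all }j\}$. A \emph{stable soliton} is a critical point $\rho\ne p$ of $I_c$ with $I_c''(\rho)\ge0$. We define $\Sigma$ as the set of those $c\in(0,c_*)$ for which there are stable solitons $\rho^1,\dots,\rho^\nu$, $\nu\ge1$, and $\omega\in\Z^m$ such that
\begin{equation}\label{res}
\sum_{l=1}^\nu I_c(\rho^l)=cL(\omega)>0.
\end{equation}

\begin{Prop}\label{plane}
If $c\notin\Sigma$, then $\cE_n:=\int_{\R^2}\big(|\nabla u_n|^2+|\eta(u_n)|^2\big)$ is bounded.
\end{Prop}

\begin{proof}
Let $Y_n$ be the set of good $y$ with $L(\omega(y))>0$. It is bounded. At a good $y\notin Y_n$, \eqref{goodest} gives $\int e\,dx\le Cr(y)$. Hence, by \eqref{rE} and Lemma \ref{bad},
\begin{equation}\label{offY}
\int_{\R\setminus Y_n}\int_\R e\,dx\,dy\le C,\qquad\cE_n\le C(1+|Y_n|).
\end{equation}
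We assume that $\lambda_n:=|Y_n|\to\infty$ along a subsequence, and show that $c\in\Sigma$.

\textbf{Step 1:} \emph{choice of a slice.}
Call $y$ unstable if $S_{\eps_n}''(v_n)$ is negative on some test function supported in the strip $\R\times(y-\sqrt{\lambda_n},y+\sqrt{\lambda_n})$. Since the Morse index is at most one, the strips of two unstable points cannot be disjoint. So the unstable points lie in an interval of length $2\sqrt{\lambda_n}$. The function
$$\widetilde r(y):=r(y)+\int_{y-\sqrt{\lambda_n}}^{y+\sqrt{\lambda_n}}r$$
has integral at most $C\sqrt{\lambda_n}$. Thus it exceeds $\lambda_n^{-1/4}$ on a set of measure at most $C\lambda_n^{3/4}$. Remove this set and the above interval from $Y_n$, and call the remainder $Y_n'$.

Since $|T|\le Ce$, we deduce from \eqref{P2}, \eqref{approx}, \eqref{offY} and $E\le C$ that
$$\int_{Y_n'}\int_\R T\,dx\,dy\le C\lambda_n^{3/4}.$$
As $|Y_n'|\ge\lambda_n/2$ for large $n$, there is $y_n\in Y_n'$ such that the slice $U_n=u_n(\cdot,y_n)$ satisfies
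\begin{equation}\label{Tsmall}
\int_\R T\,dx\le C\lambda_n^{-1/4}.
\end{equation}
By Lemma \ref{bad}, we may assume that $\omega(y_n)=\omega$ does not depend on $n$. Since $r(y_n)\to0$, \eqref{JT} and \eqref{goodest} show that on these slices
\begin{equation}\label{lim}
\|f\|_2+\|J\|_\infty+\|T\|_\infty\to0,\qquad\int_\R\tl\,dx\to cL(\omega)>0.
\end{equation}

\textbf{Step 2:} \emph{decomposition into solitons.}
The functions $\eta(U_n)$ are uniformly Lipschitz and bounded in $L^2(\R)$. So $\Omega_n=\{|\eta(U_n)|>\eta_0\}$ is covered by a bounded number of unit intervals. Along a subsequence there are therefore $\nu\ge0$, $R_1>0$ and points $x_n^1,\dots,x_n^\nu\in\Omega_n$, with mutual distances tending to infinity, such that
$$\Omega_n\subset\bigcup_{l=1}^\nu(x_n^l-R_1,x_n^l+R_1).$$
We may assume that $u_n(x_n^l+\cdot,y_n+\cdot)$ converges in $C^2_{\rm loc}(\R^2)$ to a solution $U^l$ of \eqref{eq}. It does not depend on $y$, because $\widetilde r(y_n)\to0$. It satisfies $e\in L^1(\R)$, $J=0$, $|U_j^l|\ge\rho_*$ and $|\eta(U^l(0))|\ge\eta_0$. Hence its vector of moduli $\rho^l$ lies in $\cO\setminus\{p\}$. With $J=0$ and $f=0$, equation \eqref{rho} becomes $\rho''=\nabla W_c(\rho)$. So $\rho^l$ is a critical point of $I_c$, and $\int\tl(U^l)=I_c(\rho^l)$ by \eqref{two}.

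For $R>R_1$, let $O_{n,R}=\R\setminus\bigcup_l(x_n^l-R,x_n^l+R)$. By \eqref{Tsmall} and \eqref{lim}, $\limsup_n\int_{O_{n,R}}T\le0$. Integrating the second inequality of \eqref{small} over $O_{n,R}$, we get
$$\limsup_n\int_{O_{n,R}}e\,dx\le C\sum_{l=1}^\nu\big(|\eta(U^l(R))|+|\eta(U^l(-R))|\big).$$
The right-hand side tends to $0$ as $R\to\infty$. Since $|\tl|\le Ce$, it follows that $\int\tl(U_n)\to\sum_lI_c(\rho^l)$. By \eqref{lim}, identity \eqref{res} holds. In particular $\nu\ge1$.

\textbf{Step 3:} \emph{the solitons are stable.}
The points $y_n$ are not unstable. Hence the second variation of $S$ at $U^l$ is nonnegative on $C_0^\infty(\R^2,\C^m)$. Testing it with $\vp(x)\chi_0(y/R)$, where $\chi_0\in C_0^\infty(\R)$ is nonzero, and letting $R\to\infty$, we see that the second variation of $\int\ell\,dx$ at $U^l$ is nonnegative on $C_0^\infty(\R,\C^m)$.

Since $U^l$ is a solution, this second variation may be computed along $(\rho_j+t\zeta_j)e^{i(\theta_j+t\vartheta_j)}$, where $\rho=\rho^l$ and $\zeta,\vartheta\in C_0^\infty(\R,\R^m)$. By \eqref{null}, \eqref{two} and $J=0$, it equals
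$$I_c''(\rho)[\zeta,\zeta]+\sum_j\int_\R\rho_j^2\Big(\vartheta_j'-\frac{2\kappa_jp_j^2\zeta_j}{\rho_j^3}\Big)^2dx,$$
as in the scalar case \cite{GLQW}. Derivatives of test functions are dense in $L^2(\R)$, so the last sum can be made arbitrarily small. Thus $I_c''(\rho^l)\ge0$, and $c\in\Sigma$.
\end{proof}

\begin{Lem}\label{Sigma}
The set $\Sigma$ is at most countable. It is empty if \eqref{signs} holds.
\end{Lem}

\begin{proof}
Assume \eqref{signs}, and let $\rho$ be a stable soliton. The operator
$$I_c''(\rho)=-\frac{d^2}{dx^2}+D^2W_c(\rho)$$
has $\rho'\in H^1$ in its kernel, and its off-diagonal entries are $2g_{jk}\rho_j\rho_k$. Put $\zeta_j=s_j|\rho_j'|$. By \eqref{signs},
$$I_c''(\rho)[\zeta,\zeta]\le I_c''(\rho)[\rho',\rho']=0.$$
By stability, $\zeta$ also lies in the kernel. So $w_j=|\rho_j'|$ is of class $C^2$, and
$$-w_j''+\de_j^2W_c(\rho)\,w_j=-2\sum_{k\ne j}s_js_kg_{jk}\rho_j\rho_kw_k\ge0.$$
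Since $\rho_j$ has the same limit at both ends, $w_j$ vanishes somewhere. The strong maximum principle gives $w_j\equiv0$ for all $j$. Hence $\rho=p$, a contradiction. Thus there are no stable solitons, and $\Sigma=\emptyset$.

In the general case, fix $\nu\ge1$ and $\omega$ with $L(\omega)>0$. For $\varrho=(\rho^1,\dots,\rho^\nu)\in\cO^\nu$, set
$$F(c,\varrho):=\sum_{l=1}^\nu I_c(\rho^l)-cL(\omega),\qquad
Z:=\{(c,\varrho)\in(0,c_*)\times\cO^\nu:\ F=0,\ \de_\varrho F=0\}.$$
It suffices to prove that $c$ is locally constant on $Z$, because $Z$ is a separable metric space and there are countably many pairs $(\nu,\omega)$.

The function $F$ is real analytic, and $\de_cF<0$. Near $(c_0,\varrho_0)\in Z$, its zero set is therefore an analytic graph $c=\widehat c(\varrho)$, and the points of $Z$ correspond to the critical points of $\widehat c$. The Hessian $\widehat c\,''(\varrho_0)$ is a positive multiple of $\bigoplus_lI_{c_0}''(\rho_0^l)$. Each summand is a compact perturbation of $-d^2/dx^2+D^2W_{c_0}(p)$, which is an isomorphism from $H^1$ onto $H^{-1}$ by \eqref{sub}. So the Hessian is Fredholm.

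We now use the \L ojasiewicz--Simon inequality \cite{Si,Ch}: if an analytic function $\widehat c$ on an open subset of a Hilbert space has a critical point $\varrho_0$ with Fredholm Hessian, then
$$|\widehat c(\varrho)-\widehat c(\varrho_0)|^{s}\le C\|\widehat c\,'(\varrho)\|$$
near $\varrho_0$, for some $s\in(0,1)$. Hence $\widehat c=c_0$ at all nearby critical points.
\end{proof}

In the plane, Lemma \ref{local}(ii) does not prevent $u_n$ from converging locally to a constant of the vacuum orbit. The second condition in \eqref{approx} is used to exclude this.

\begin{Lem}\label{nonvan}
We have $\liminf_n\|\eta(u_n)\|_\infty>0$.
\end{Lem}

\begin{proof}
Suppose that $\|\eta(u_n)\|_\infty\to0$ along a subsequence. For large $n$ we can write $u_j=\rho_je^{i\theta_j}$ on $\R^2$, with $\theta_j\to0$ at infinity. Outside a compact set $|\theta_j|\le C|v|$, so $\theta_j\in H^1(\R^2)$. Equation \eqref{eqeps} becomes
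\begin{align*}
-\Delta\rho_j+\rho_j\big((G\eta)_j+|\nabla\theta_j|^2-2\kappa_j\de_x\theta_j\big)&=-\eps(\rho_j-p_j\cos\theta_j),\\
-\operatorname{div}(\rho_j^2\nabla\theta_j)+\kappa_j\de_x\eta_j&=-\eps p_j\rho_j\sin\theta_j.
\end{align*}
We test these equations with $\rho_j-p_j$ and $\theta_j$ respectively, and add. The left-hand sides give
$$\int_{\R^2}\Big(|\nabla\rho|^2+\sum_jp_j^2|\de_y\theta_j|^2+2Q(\de_x\theta,\eta)\Big)+o(1)\cE_n\ge\sigma\cE_n.$$
The right-hand sides give
$$-\eps\sum_j\int_{\R^2}\Big((\rho_j-p_j)^2+p_j(\rho_j-p_j)(1-\cos\theta_j)+p_j\rho_j\theta_j\sin\theta_j\Big).$$
Where $|\theta_j|\le1$, the integrand is nonnegative, because there $\theta_j\sin\theta_j\ge1-\cos\theta_j$ and $2\rho_j\ge p_j$. Elsewhere it is at least $-C|\theta_j|$.

Let $h(t)=\int_0^{|t|}|\sin s|\,ds$. Then $|t|\le Ch(t)^2$ for $|t|\ge1$. Moreover $h(\theta_j)\in L^1$ and $|\nabla h(\theta_j)|\le C|v||\nabla u|$. The Sobolev inequality for $W^{1,1}(\R^2)$ yields
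$$\sigma\cE_n\le C\eps_n\sum_j\|h(\theta_j)\|_2^2\le C\eps_n\sum_j\|\nabla h(\theta_j)\|_1^2
\le C\eps_n\|v_n\|_2^2\,\cE_n.$$
By \eqref{approx}, $\cE_n=0$ for large $n$. This is impossible, since $v_n\ne0$.
\end{proof}

\section{Proofs of the main results}\label{se3}

We return to any $N\ge2$ and to the general truncated potential. Set
$$\Gamma_\eps:=\big\{\gamma\in C([0,1],H^1):\gamma(0)=0,\ S_\eps(\gamma(1))<0\big\},\qquad
\beta(\eps):=\inf_{\gamma\in\Gamma_\eps}\max_{t\in[0,1]}S_\eps(\gamma(t)).$$

\begin{Lem}\label{MP}
There is $\eps_0\in(0,1]$ such that $\beta$ is positive, finite and nondecreasing on $(0,\eps_0]$.
\end{Lem}

\begin{proof}
By \eqref{qc}, the quadratic part of $S_\eps$ at $0$ is coercive on $H^1$ for each $\eps>0$. The remainder is $O(\|v\|_{2+\alpha}^{2+\alpha})$. Hence $\beta(\eps)>0$. Monotonicity holds because $S_\eps$ increases with $\eps$, while $\Gamma_\eps$ decreases.

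Let $\theta$ be smooth, equal to $0$ near $-\infty$ and to $2\pi$ near $+\infty$, and put $\vp(x)=(e^{i\theta(x/\lambda)}-1)p$. By $(H_1)$, $V(p+\vp)=0$. For large $\lambda$, therefore,
$$\int_\R\ell(\vp,\vp')\,dx=\frac{|p|^2\|\theta'\|_2^2}{2\lambda}-2\pi\la Kp,p\ra<0.$$
Let $v_R(x,y)=\min\{1,(R-|y|)_+\}\vp(x)$. Then $S(v_R)\le-\sigma R^{N-1}+CR^{N-2}<0$ for large $R$. Fixing such an $R$, we have $S_\eps(v_R)<0$ for small $\eps$, and so $\Gamma_\eps\ne\emptyset$.
\end{proof}

The next lemma is a version of the second order mountain pass principle of Fang and Ghoussoub \cite{FG}. We need the point to lie on the given path and at or above the level, so we include a proof.

\begin{Lem}\label{FG}
Let $\Phi$ be a $C^2$ function on a Hilbert space, with $\Phi''$ bounded and uniformly continuous, and let $\beta\in\R$. For every $\delta>0$ there is $h>0$ with the following property. If a path in $\{\Phi<\beta+h\}$ joins two different components of $\{\Phi<\beta\}$, then it contains a point $w$ such that $\Phi(w)\ge\beta$, $\|\Phi'(w)\|\le\delta$, and $\Phi''(w)+\delta\,\mathrm{Id}$ is not negative definite on any two-dimensional subspace.
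\end{Lem}

\begin{proof}
Put $\Phi_w(z)=\Phi'(w)z+\frac12\Phi''(w)[z,z]$. Choose $R\in(0,1]$ such that $R\sup\|\Phi''\|\le\delta/4$ and
\begin{equation}\label{Taylor}
|\Phi(w+z)-\Phi(w)-\Phi_w(z)|\le\frac\delta{64}\|z\|^2\qquad\text{for all }w\text{ and }\|z\|\le2R.
\end{equation}
Let $a=\delta R^2/2$ and $h=a/8$. Let $\cN$ be the open set of those $w\in\{\Phi<\beta+h\}$ for which either $\|\Phi'(w)\|>\delta$, or $\Phi''(w)+\delta\,\mathrm{Id}$ is negative definite on some plane $\Pi$. By \eqref{Taylor},
\begin{equation}\label{below}
w\in\cN,\quad\|z\|\le2R,\quad\Phi_w(z)\le-a/2\quad\Longrightarrow\quad\Phi(w+z)<\beta.
\end{equation}

Fix $w\in\cN$. In the first case, let $\Xi$ consist of the single vector $-R\nabla\Phi(w)/\|\nabla\Phi(w)\|$. Otherwise, let $\Xi=\{\xi\in\Pi:\|\xi\|=R,\ \Phi'(w)\xi\le0\}$. In both cases $\Xi$ is connected, and $\Phi_w(s\xi)\le-s^2a$ for $\xi\in\Xi$ and $s\in[0,1]$. Moreover, for each $z$ with $\|z\|\le R$ there is $\xi\in\Xi$ such that
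\begin{equation}\label{slide}
\Phi_w(tz+s\xi)\le\Phi_w(tz)-s^2a\qquad\text{for }s,t\in[0,1].
\end{equation}
In the first case this follows from the choice of $R$. In the second, take $\xi\in\Xi$ with $\Phi''(w)[z,\xi]=0$.

Call $z$ \emph{admissible} for $w$ if $\|z\|\le R$, $\Phi_w(z)<-a/2$, and $\Phi_w(tz)<a/2$ for all $t\in[0,1]$. The elements of $\Xi$ are admissible. If $z$ is admissible and $\xi$ is as in \eqref{slide}, then $\Phi_w\le-a/2$ on the segments from $z$ to $z+\xi$ and from $z+\xi$ to $\xi$. By \eqref{below}, all points $w+z$ with $z$ admissible therefore lie in one component $\mathcal C(w)$ of $\{\Phi<\beta\}$.

For fixed $z$, admissibility is an open condition on $w$. Hence $\mathcal C$ is locally constant on $\cN$. If $w\in\cN$ and $\Phi(w)<\beta$, then $w\in\mathcal C(w)$, because \eqref{Taylor} gives $\Phi(w+s\xi)\le\Phi(w)$ for $s\in[0,1]$. Thus, assigning to each point of $\{\Phi<\beta\}$ its own component, we extend $\mathcal C$ to a locally constant map on $\cN\cup\{\Phi<\beta\}$. A path joining two different components must leave this set, which is the assertion.
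\end{proof}

\begin{Prop}\label{exist}
An approximating sequence exists.
\end{Prop}

\begin{proof}
By Lemma \ref{MP}, $\beta'\in L^1(0,\eps_0)$. So there are points of differentiability $\eps_n\to0$ in $(0,\eps_0)$ with $n\eps_n\beta'(\eps_n)\le1$. Fix $n$ and write $\eps=\eps_n$. For small $h>0$, consider
$$S^h(v):=S_\eps(v)+h\Big(A(v)+\frac{n\eps}2\|v\|_2^2\Big).$$
If $v^h(x,y)=v(x,y/\sqrt{1+h})$, then
$$S^h(v^h)=(1+h)^{\frac{N-1}2}S_{\eps(1+nh)}(v).$$
Hence the mountain pass level of $S^h$ is $(1+h)^{(N-1)/2}\beta(\eps+n\eps h)$. For small $h$ this is less than $\beta(\eps)+C_0h$, where $C_0=\frac{N-1}2\beta(\eps_0)+2$ does not depend on $n$.

Choose a path $\gamma_h$ from $0$ to $\{S^h<0\}$ on which $S^h<\beta(\eps)+C_0h$. Since $S_\eps\le S^h$, we have $\gamma_h\in\Gamma_\eps$. By the definition of $\beta(\eps)$, its endpoints lie in different components of $\{S_\eps<\beta(\eps)\}$. Every point $w$ of $\gamma_h$ with $S_\eps(w)\ge\beta(\eps)$ satisfies
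\begin{equation}\label{bound}
A(w)+\frac{n\eps}2\|w\|_2^2\le C_0.
\end{equation}
Letting $h\to0$, Lemma \ref{FG} provides points $w_k$ that satisfy \eqref{bound}, with $S_\eps(w_k)\to\beta(\eps)$ and $S_\eps'(w_k)\to0$, and such that $S_\eps''(w_k)+k^{-1}\mathrm{Id}$ is not negative definite on any plane. Since $S_\eps(w)\ge\frac14\|\nabla w\|_2^2-C\|w\|_2^2$, the sequence $\{w_k\}$ is bounded in $H^1$.

If $w_k\to0$ in $L^{2+\alpha}$, then $S_\eps'(w_k)w_k\to0$ and the coercivity of the quadratic part give $w_k\to0$ in $H^1$. This contradicts $\beta(\eps)>0$. By (L), after translations and along a subsequence, $w_k$ converges weakly and a.e.\ to some $v_n\ne0$. This limit is a critical point of $S_\eps$, and it satisfies \eqref{bound} by lower semicontinuity. For test functions $\vp_1,\vp_2$ we have
$$S_\eps''(w_k)[\vp_1,\vp_2]\to S_\eps''(v_n)[\vp_1,\vp_2],$$
so $v_n$ has Morse index at most one. Finally, \eqref{bound} implies \eqref{approx}.
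\end{proof}

\begin{proof}[Proof of Theorems \ref{Th1} and \ref{Th2}]
Let $\{v_n\}$ be given by Proposition \ref{exist}, and let $u_n=p+v_n$. By Lemma \ref{reg}, any sequence of translates of $u_n$ has a subsequence that converges in $C^\infty_{\rm loc}$. The limit $u=p+v$ satisfies $|u|\le R_0$, so it solves \eqref{eq} with the original potential. Its Morse index is at most one, because negative definiteness on a fixed plane of test functions would pass to $S_{\eps_n}''(v_n)$ for large $n$.

Let $N=2$, let $V$ be given by \eqref{mix}, and let $c\notin\Sigma$. By Lemma \ref{nonvan}, we can choose the translations so that $\eta(u(0))\ne0$. By Proposition \ref{plane} and Fatou's lemma, $\nabla u$ and $\eta(u)$ belong to $L^2(\R^2)$. So $u$ has finite energy and is not constant. The assertions on $\Sigma$ follow from Lemma \ref{Sigma}, since \eqref{signs} always holds when $m\le2$.

Let $N\ge3$. By Lemma \ref{local}(ii), we can choose the translations so that $|v(0)|\ge\delta$. Proposition \ref{high}, \eqref{approx} and the Sobolev inequality give $\nabla v,d(v)\in L^2$ and $v\in L^{2^*}$. Since $v$ is Lipschitz, it tends to $0$ at infinity, and so it is not constant. Finally $|V(u)|\le Cd(v)^2$, because $V$ and $\nabla V$ vanish on $\cG p$. Hence $u$ has finite energy.
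\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Existence follows from Theorems \ref{Th1} and \ref{Th2}. Let $g_{12}\ne0$ and suppose, for instance, that $|u_2|$ is constant. Since the energy is finite, $u_2=p_2e^{i\theta}$ with $\nabla\theta\in L^2$. The second equation of the system gives $\Delta\theta=0$, so $u_2$ is constant. That equation then reduces to $g_{12}\eta_1=0$. Thus $|u_1|$ is constant, and by the same argument so is $u_1$. This contradicts the fact that $u$ is not constant.
\end{proof}

\end{document}
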